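\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\FI}{\mathsf{FI}}

\title{Contraction of Relative Fisher Information along the Proximal Sampler\\ via Inverse Transform Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Wibisono's theorem that each iteration of the Proximal Sampler with step size $\eta$ contracts the relative Fisher information to an $\alpha$-strongly log-concave target by the factor $(1+\alpha\eta)^{-2}$. After the forward step, the difference of the scores is a difference of two posterior means. We bound it by drawing both posteriors one coordinate at a time from the same uniform random variables; the bound then reduces to a one-dimensional integration by parts and the inequality $r+1/r\ge 2$. The backward step is an application of Cauchy--Schwarz. The proof uses no diffusion process and quotes no functional inequality. It needs neither second derivatives of the densities nor assumptions on their decay.
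\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec:Intro}

This paper gives an elementary proof that the Proximal Sampler converges exponentially fast in relative Fisher information for a strongly log-concave target. Section~\ref{Sec:IntroSampling} recalls the result and places our argument among earlier ones. The argument rests on one estimate for the means of two distributions, introduced in Section~\ref{Sec:IntroMeans}.

\subsection{The Proximal Sampler in Relative Fisher Information}\label{Sec:IntroSampling}

The Proximal Sampler \citep{TP18,LST21} alternates between adding Gaussian noise of variance $\eta$ and resampling from the posterior given the noisy point, with the target as the prior. For an $\alpha$-strongly log-concave target, it contracts the Wasserstein distance \citep{LST21} and the KL divergence \citep{CCSW22}. \citet{W25} proved that it also contracts the relative Fisher information: the forward step gains a factor $(1+\alpha\eta)^{-2}$, and the backward step loses nothing.

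Wibisono's proof represents each step by a diffusion and differentiates the relative Fisher information in time. The formula for this derivative takes several pages to establish. Its derivation involves Bochner's formula and fourth derivatives of the log-densities, and it assumes that all boundary terms at infinity vanish. To apply the formula, one also needs the theorem that convolution preserves strong log-concavity, and the identification of the backward step with a time-reversed heat flow.

\paragraph{Our work.}
We prove the same two inequalities, with the same constants and for every $\eta>0$, without any of these tools (Theorem~\ref{Thm:Main}). We compare the distributions before and after each step directly.

\paragraph{Analogy with optimization.}
Our model is a one-line estimate for the proximal point method. Let $f$ be differentiable and $\alpha$-strongly convex, and let $x_+$ minimize $F=f+\frac{1}{2\eta}\|\cdot-x\|^2$. Then
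\begin{equation}\label{Eq:Opt}
\|\nabla f(x_+)\|=\frac{\|x-x_+\|}{\eta}\le\frac{\|\nabla F(x)\|}{\eta(\alpha+1/\eta)}=\frac{\|\nabla f(x)\|}{1+\alpha\eta}.
\end{equation}
That is, the new gradient is a displacement, strong convexity bounds the displacement by a gradient, and the quadratic term does not contribute to that gradient. Our analysis of the forward step consists of the same three observations.

\paragraph{Related work.}
To our knowledge, the argument of \citet{W25} is the only proof of the theorem in the literature. \citet{CW26} build on it to treat non-log-concave targets. The work closest to ours in method is the analysis of Sinkhorn's algorithm by \citet{CDG23}. They write a difference of gradients of potentials as a difference of conditional means, and control it by a Wasserstein distance between the conditional laws, using functional inequalities and couplings of diffusions. Our forward step makes the same reduction. Our backward step is the standard Cauchy--Schwarz argument for the heat semigroup; see \citet{BGL14}.

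\subsection{Bounding Means by Relative Fisher Information}\label{Sec:IntroMeans}

The sampling counterpart of the inequality in \eqref{Eq:Opt} says that if $q$ is $m$-strongly log-concave, then the means of $p$ and $q$ are at distance at most $\sqrt{\FI(p\,\|\,q)}/m$. This estimate is known: it follows from the log-Sobolev inequality of \citet{BE85} combined with the transport inequality of \citet{OV00}. Quoting those theorems would only move the difficulty, so we prove it from scratch.

We use the triangular coupling of \citet{R52} and \citet{K57}. Our calculation adapts one of \citet[Section~3.2]{BGG12}, who add the divergences of the optimal transport map and its inverse and observe that the sum is at least $2d$. For the triangular map, which is explicit, this becomes the scalar inequality $r+1/r\ge2$. We work on a cube, whose faces the map preserves, so that there are no boundary terms. This device appears in \citet{K12}, and triangular maps on cubes are used by \citet{ALZ24} to prove entropy contraction for Gibbs samplers.

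\subsection{Contributions}

Our contribution is the proof; Theorem~\ref{Thm:Main} is due to Wibisono, and the ingredients have the precedents listed above. The complete argument consists of one lemma (Lemma~\ref{Lem:Means}) and a short computation for each step of the sampler. It also supplies the analytic justifications that the original proof takes as assumptions. In particular, the target may be nonsmooth.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean norm on $\R^d$, $\partial_i$ for the $i$-th partial derivative, and $x_{<i}=(x_1,\dots,x_{i-1})$. The same symbol denotes a distribution and its density. Given $\eta>0$, we let $\gamma$ be the density of $\N(0,\eta I)$.

\subsection{Relative Fisher Information and Strong Log-Concavity}

Call a density on $\R^d$ \emph{regular} if it is positive and continuous and has a locally integrable weak gradient. Such a density is locally absolutely continuous on almost every line parallel to a coordinate axis. Every positive, locally Lipschitz density is regular. For regular $\rho$ and $\nu$, with ratio $h=\rho/\nu$, the \emph{relative Fisher information} is
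\[
\FI(\rho\,\|\,\nu)=\E_\rho\big[\|\nabla\log h\|^2\big]=\int_{\R^d}\frac{\|\nabla h\|^2}{h}\,\nu\,dx\;\in[0,\infty].
\]

A density $\nu\propto e^{-g}$, with $g\colon\R^d\to\R$, is \emph{$\alpha$-strongly log-concave} ($\alpha$-SLC) if $g-\frac{\alpha}{2}\|\cdot\|^2$ is convex. Then $g$ is locally Lipschitz, so $\nu$ is regular. At any two points where $g$ is differentiable,
\begin{equation}\label{Eq:Monotone}
\alpha\|x-x'\|^2\le\langle\nabla\log\nu(x')-\nabla\log\nu(x),\,x-x'\rangle.
\end{equation}

\citet{W25} works throughout with positive, differentiable densities, subject to further regularity as needed. Our setting contains that one.\footnote{If $\rho$ is positive and everywhere differentiable, $\nu$ is SLC, and $\FI(\rho\,\|\,\nu)<\infty$, then $\nabla\rho$ is locally integrable. An everywhere differentiable function on a compact interval with integrable derivative is absolutely continuous \citep[Theorem~7.21]{Rudin}, so $\rho$ is regular.}

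\section{Distance between Means under Strong Log-Concavity}\label{Sec:Means}

The following lemma is the only tool we need. Its proof is in Section~\ref{Sec:MeansProof}.

\begin{lemma}\label{Lem:Means}
Let $p$ and $q$ be regular densities on $\R^d$ with finite first moments, and assume $q$ is $m$-SLC for some $m>0$. Then
\[
\big\|\E_p[X]-\E_q[X]\big\|^2\le\frac{\FI(p\,\|\,q)}{m^2}.
\]
\end{lemma}

The proof constructs $X\sim p$ and $X'\sim q$, after restriction to a cube, such that
\[
\E\big\langle\nabla\log p(X)-\nabla\log q(X'),\,X-X'\big\rangle\ge0.
\]
This part uses no convexity. Strong log-concavity enters once, when we add \eqref{Eq:Monotone} to this inequality.

\section{Analysis of the Proximal Sampler}\label{Sec:Prox}

\subsection{Review of the Proximal Sampler}

Fix a target $\nu^X$ and a step size $\eta>0$, and let $\nu^Y=\nu^X*\gamma$. One iteration from $x_k\sim\rho_k^X$ has two steps.
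\begin{enumerate}
\item (\emph{Forward step.}) Draw $y_k\sim\N(x_k,\eta I)$. Its law is $\rho_k^Y=\rho_k^X*\gamma$.
\item (\emph{Backward step.}) Draw $x_{k+1}\sim\nu^{X\mid Y}(\cdot\mid y_k)$, where
\begin{equation}\label{Eq:Posterior}
\nu^{X\mid Y}(x\mid y)=\frac{\nu^X(x)\,\gamma(y-x)}{\nu^Y(y)}.
\end{equation}
Its law is $\rho_{k+1}^X=\int\nu^{X\mid Y}(\cdot\mid y)\,\rho_k^Y(y)\,dy$.
\end{enumerate}

\subsection{Convergence Rate in Relative Fisher Information}

We now state the main theorem of \citet{W25}, which appears in Section~4.3 of the arXiv version. We prove it in Section~\ref{Sec:MainProof}.

\begin{theorem}\label{Thm:Main}
Let $\nu^X$ be $\alpha$-SLC for some $\alpha>0$, let $\rho_0^X$ be regular, and let $\eta>0$. Then all iterates have regular densities, and for every $k\ge0$,
\begin{subequations}
\begin{align}
\FI(\rho_k^Y\,\|\,\nu^Y)&\le\frac{\FI(\rho_k^X\,\|\,\nu^X)}{(1+\alpha\eta)^2},\label{Eq:Forward}\\
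\FI(\rho_{k+1}^X\,\|\,\nu^X)&\le\FI(\rho_k^Y\,\|\,\nu^Y).\label{Eq:Backward}
\end{align}
\end{subequations}
Consequently,
\begin{equation}\label{Eq:Rate}
\FI(\rho_k^X\,\|\,\nu^X)\le\frac{\FI(\rho_0^X\,\|\,\nu^X)}{(1+\alpha\eta)^{2k}}.
\end{equation}
\end{theorem}

A special case of Wibisono's Gaussian example shows that neither step can be improved.

\begin{example}
Let $\nu^X=\N(0,\alpha^{-1}I)$ and $\rho_k^X=\N(a,\alpha^{-1}I)$. The difference of the scores is the constant vector $\alpha a$. The forward step changes it to $\alpha a/(1+\alpha\eta)$, and the backward step leaves it unchanged. Thus \eqref{Eq:Forward} and \eqref{Eq:Backward} are both equalities.
\end{example}

\section{Discussion}

Our proof gives the forward contraction at each point $y$ separately, before any averaging; see \eqref{Eq:Pointwise}. It uses only that the posterior \eqref{Eq:Posterior} is strongly log-concave, that is, $\alpha+1/\eta>0$. Hence \eqref{Eq:Forward} holds whenever $-\log\nu^X-\frac{\alpha}{2}\|\cdot\|^2$ is convex for some $\alpha>-1/\eta$. The case $\alpha=0$ is Wibisono's data processing inequality for a log-concave reference distribution.

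The time derivative formula of \citet{W25} has other consequences, such as faster rates under symmetry and bounds for log-Lipschitz perturbations. Theorem~\ref{Thm:Main} does not depend on them, and we do not reprove them here.

\appendix

\section{Proof of Lemma~\ref{Lem:Means} (Distance between Means)}\label{Sec:MeansProof}

\begin{proof}
Assume $\FI(p\,\|\,q)<\infty$. It suffices to prove the inequality with $p$ and $q$ replaced by their normalized restrictions to the cube $Q=[-R,R]^d$. Indeed, restriction does not change the scores inside $Q$, so both sides converge as $R\to\infty$ by dominated convergence. From now on, $p$ and $q$ denote these restrictions.

\medskip\noindent\textbf{(1) The coupling.}
Let $p_i(\cdot\mid x_{<i})$ be the conditional density under $p$ of the $i$-th coordinate given the preceding ones, and let $F_i(\cdot\mid x_{<i})$ be its distribution function. Define $q_i$ and $G_i$ likewise for $q$. The functions $p_i$ and $q_i$ are continuous and positive on $Q$, so $F_i(\cdot\mid x_{<i})$ and $G_i(\cdot\mid x_{<i})$ are increasing $C^1$ diffeomorphisms from $[-R,R]$ onto $[0,1]$.

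Take independent uniform variables $U_1,\dots,U_d$ on $[0,1]$, and define $X$ and $X'$ recursively by
\begin{equation}\label{Eq:Coupling}
F_i(X_i\mid X_{<i})=U_i=G_i(X_i'\mid X'_{<i}),\qquad i=1,\dots,d.
\end{equation}
This is inverse transform sampling, so $X\sim p$ and $X'\sim q$. By \eqref{Eq:Coupling}, we have $X'=T(X)$ for a map $T$ whose $i$-th component depends only on $x_1,\dots,x_i$. With $x_{<i}$ fixed, $T_{<i}(x)$ is fixed as well, and $x_i\mapsto T_i(x)$ is an increasing $C^1$ bijection of $[-R,R]$. In particular, $T_i(x)=x_i$ when $x_i=\pm R$. Differentiating \eqref{Eq:Coupling} in the $i$-th coordinate gives
\[
\partial_iT_i(X)=\frac{p_i(X_i\mid X_{<i})}{q_i(X_i'\mid X'_{<i})}=:r_i,
\]
which is bounded above and bounded away from zero.

\medskip\noindent\textbf{(2) Integration by parts.}
Since $x_i-T_i(x)$ vanishes at $x_i=\pm R$, integrating by parts in the single variable $x_i$ gives
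\[
\E\big[\partial_i\log p(X)\,(X_i-X_i')\big]=\int_Q(\partial_ip)\,(x_i-T_i)\,dx=\int_Qp\,(\partial_iT_i-1)\,dx=\E[r_i-1].
\]
The construction \eqref{Eq:Coupling} is symmetric in $(p,X)$ and $(q,X')$, and exchanging them replaces $r_i$ by $1/r_i$. So also
\[
\E\big[\partial_i\log q(X')\,(X_i'-X_i)\big]=\E[1/r_i-1].
\]
Adding these identities and summing over $i$, we obtain
\begin{equation}\label{Eq:Key}
\E\big\langle\nabla\log p(X)-\nabla\log q(X'),\,X-X'\big\rangle=\sum_{i=1}^d\E\Big[r_i+\frac1{r_i}-2\Big]\ge0.
\end{equation}

\medskip\noindent\textbf{(3) Strong log-concavity.}
Almost surely, $\log q$ is differentiable at both $X$ and $X'$. Using \eqref{Eq:Monotone} for $q$, then \eqref{Eq:Key}, and then Cauchy--Schwarz,
\begin{align*}
m\,\E\|X-X'\|^2
&\le\E\big\langle\nabla\log q(X')-\nabla\log q(X),\,X-X'\big\rangle\\
&\le\E\big\langle\nabla\log p(X)-\nabla\log q(X),\,X-X'\big\rangle\\
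&\le\sqrt{\FI(p\,\|\,q)}\,\sqrt{\E\|X-X'\|^2}.
\end{align*}
Therefore $\|\E X-\E X'\|^2\le\E\|X-X'\|^2\le\FI(p\,\|\,q)/m^2$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main} (Convergence of the Proximal Sampler)}\label{Sec:MainProof}

\begin{proof}
Assume inductively that $\rho_k^X$ is regular. The densities $\rho_k^Y$ and $\nu^Y$ are smooth and positive, being Gaussian convolutions of probability distributions. In proving each inequality, we may assume that its right-hand side is finite.

\medskip\noindent\textbf{(1) Forward step.}
Fix $y\in\R^d$ and consider the two posteriors
\[
p_y(x)=\frac{\rho_k^X(x)\,\gamma(y-x)}{\rho_k^Y(y)},\qquad
q_y(x)=\frac{\nu^X(x)\,\gamma(y-x)}{\nu^Y(y)}.
\]
Both are regular, and both have finite first moments because $x\mapsto\|x\|\,\gamma(y-x)$ is bounded. Since $\nabla\gamma$ is bounded, we may differentiate $\rho_k^X*\gamma$ under the integral sign. This gives $\nabla\log\rho_k^Y(y)=(\E_{p_y}[X]-y)/\eta$, known as Tweedie's formula, and similarly for $\nu^Y$. Subtracting,
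\[
\nabla\log\frac{\rho_k^Y}{\nu^Y}(y)=\frac{\E_{p_y}[X]-\E_{q_y}[X]}{\eta}.
\]
The density $q_y$ is $(\alpha+1/\eta)$-SLC. The Gaussian factor cancels in $p_y/q_y$, so $\nabla\log(p_y/q_y)=\nabla\log(\rho_k^X/\nu^X)$. Lemma~\ref{Lem:Means} therefore yields
\begin{equation}\label{Eq:Pointwise}
\Big\|\nabla\log\frac{\rho_k^Y}{\nu^Y}(y)\Big\|^2\le\frac{1}{(1+\alpha\eta)^2}\,\E_{p_y}\Big[\Big\|\nabla\log\frac{\rho_k^X}{\nu^X}\Big\|^2\Big].
\end{equation}
Average over $y\sim\rho_k^Y$. Since $\int p_y\,\rho_k^Y(y)\,dy=\rho_k^X$, we obtain \eqref{Eq:Forward}.

\medskip\noindent\textbf{(2) Backward step.}
Let $h=\rho_k^Y/\nu^Y$. By \eqref{Eq:Posterior}, we have $\rho_{k+1}^X/\nu^X=h*\gamma$. We check in (3) that $\nabla(h*\gamma)=(\nabla h)*\gamma$ almost everywhere. Then Cauchy--Schwarz gives
\[
\frac{\|\nabla(h*\gamma)\|^2}{h*\gamma}=\frac{\|(\nabla h)*\gamma\|^2}{h*\gamma}\le\frac{\|\nabla h\|^2}{h}*\gamma.
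\]
Integrate against $\nu^X$. Since $\gamma$ is even and $\nu^X*\gamma=\nu^Y$,
\[
\FI(\rho_{k+1}^X\,\|\,\nu^X)\le\int_{\R^d}\frac{\|\nabla h\|^2}{h}\,\nu^Y\,dy=\FI(\rho_k^Y\,\|\,\nu^Y),
\]
which is \eqref{Eq:Backward}.

\medskip\noindent\textbf{(3) Regularity.}
The function $x\mapsto e^{\|x\|^2/(2\eta)}(h*\gamma)(x)$ is a positive mixture of exponentials $e^{\langle x,y\rangle/\eta}$, so it is convex. It is finite almost everywhere because $\int(h*\gamma)\,\nu^X\,dx=1$. It is therefore finite everywhere and locally Lipschitz. Hence $\rho_{k+1}^X$ is regular, which completes the induction.

Next, when $\FI(\rho_k^Y\,\|\,\nu^Y)$ is finite,
\[
\int_{\R^d}(\|\nabla h\|*\gamma)\,\nu^X\,dx=\int_{\R^d}\|\nabla h\|\,\nu^Y\,dy\le\sqrt{\FI(\rho_k^Y\,\|\,\nu^Y)}<\infty.
\]
Thus $\|\nabla h\|*\gamma$ is locally integrable, as is $h*\gamma$. Fubini's theorem against a smooth compactly supported test function now shows that $(\nabla h)*\gamma$ is the weak gradient of $h*\gamma$, as used in (2).

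Finally, \eqref{Eq:Rate} follows by applying \eqref{Eq:Forward} and \eqref{Eq:Backward} at each iteration.
\end{proof}

\end{document}
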